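\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\bD{\mathbf{D}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Fractional parabolic equations]{Time fractional parabolic equations with measurable coefficients: a short proof of the $L_p$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Dong and Kim on the $L_p$-solvability, $1<p<\infty$, of time fractional parabolic equations in divergence and non-divergence form whose coefficients are measurable in $(t,x_1)$, with $a^{11}$ depending on only one of these variables. The $L_p$-estimates are deduced from the energy inequality by means of an obstacle decomposition. No local regularity theory, embedding, covering lemma, or previously known $L_p$-estimate is used. The proof also allows $a^{11}=b(t)c(x_1)$ and gives constants independent of the order of the time derivative.
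\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equations
\begin{align}
-\partial_t^\alpha u+D_i(a^{ij}D_ju)-\lambda u&=D_ig_i+f,\label{div}\\
-\partial_t^\alpha u+a^{ij}D_{ij}u-\lambda u&=f\label{nondiv}
\end{align}
in $(0,T)\times\bR^d$ with zero initial data. Here $\lambda\ge0$, and $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$. Dong and Kim \cite[Theorems 2.2 and 2.5]{DK21} proved that both equations are uniquely solvable in Sobolev spaces for all $p\in(1,\infty)$ if the $a^{ij}$ are uniformly elliptic measurable functions of $(t,x_1)$ and either $a^{11}=a^{11}(t)$ or $a^{11}=a^{11}(x_1)$. Our purpose is to prove these two theorems in full, starting from the Lax--Milgram lemma.

The Hilbert space theory of \eqref{div} is due to Zacher \cite{Z09}. An $L_q(L_p)$ theory for coefficients that are uniformly continuous in $x$ and piecewise continuous in $t$ was developed by Kim, Kim, and Lim \cite{KKL}. Coefficients measurable in $t$ were treated for \eqref{nondiv} in \cite{DK19}, and coefficients measurable in $x_1$ for \eqref{div} in \cite{DK20}. Some restriction on $a^{11}(t,x_1)$ is to be expected, in view of Krylov's counterexamples \cite{K16} for $\alpha=1$ and $d=1$.

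The proof in \cite{DK21} takes the main theorems of \cite{DK19,DK20} as input. It then combines local estimates for homogeneous equations, embeddings for fractional parabolic Sobolev spaces, and a level set argument with maximal functions to raise the exponent by a fixed amount, and iterates this step. The later weighted theory \cite{DK23} builds on the outcome. We know of no other proof. None of the ingredients just listed is used below.

Our main tool is a decomposition $f=Lv+\mu$ in which $|\mu|\le s$ everywhere and $|\mu|=s$ wherever $v\ne0$. It goes back to Brezis and Strauss \cite{BS}. Ouyang, Spector, and Stockdale \cite{OSS} discovered that an obstacle decomposition of this kind can replace the Calder\'on--Zygmund decomposition, because the derivatives of $v$ vanish almost everywhere on $\{v=0\}$. Their idea was carried over to second derivatives in Gaussian space in \cite{CCLZ}, to manifolds in \cite{CJLL}, and to non-symmetric operators in \cite{O,BHV}. Lemmas \ref{decomp} and \ref{crit} below are versions of these results, closest to \cite[Theorem 2.1 and Section 3.2]{BHV}. We prove them in full, but claim no novelty for them.

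What we add is the reduction of \eqref{div} and \eqref{nondiv} to that principle. We truncate the kernel of $\partial_t^\alpha$, which makes it a bounded operator, and apply the decomposition to the whole space-time operator $L$. Both nonlocality and roughness in time are then harmless, since the derivatives to be estimated are spatial. For $k\ge2$ we have $DL^{-1}D_k=DD_kL^{-1}$, and the principle bounds this operator in $L_p$, $1<p\le2$, with no condition on $a^{11}$. For the direction $x_1$ we use a diagonal operator $L_M$ with large diffusion in $x_2,\ldots,x_d$. It satisfies $L_M^{-1}D_1=D_1\hat L^{-1}$, up to bounded factors, for a second operator $\hat L$ of the same type, so the principle applies again. A Neumann series and duality finish the proof.

Three further devices are borrowed. The large diffusion is a dual form of the scaling in \cite[Lemma 3.4]{DK21}. The passage from divergence to non-divergence form follows \cite{D12,DK21}, with a weight in place of their change of variables. Regularizing the kernel in order to test with nonlinear functions of the solution is standard; see Zacher \cite{Z08}. The embeddings and the boundary value problems studied in \cite{DK21} are not discussed here.

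Section \ref{sec2} contains the definitions and the two theorems. The decomposition is proved in Section \ref{sec3}, and the truncated equations are solved in Section \ref{sec4}. In Section \ref{sec5} we remove the truncation.

\section{Notation and main results}\label{sec2}

All functions are real valued. We write $\bR^d_T=(0,T)\times\bR^d$ and $L_p=L_p(\bR^d_T)$, with norm $\|\cdot\|_p$, pairing $(\cdot,\cdot)$, and $p'=p/(p-1)$. Functions on $\bR^d_T$ are extended by zero to $t\notin(0,T)$. Repeated indices are summed from $1$ to $d$. We put $D'=(D_2,\ldots,D_d)$ and $\Delta'=D_2^2+\cdots+D_d^2$; these terms are absent if $d=1$. Let
\[
V_p=L_p\big((0,T);W_p^1(\bR^d)\big),\qquad V_p^2=L_p\big((0,T);W_p^2(\bR^d)\big),
\]
and let $\cC$ be the set of $u\in C^\infty([0,T]\times\bR^d)$ that vanish at $t=0$ and for large $|x|$.

The solution spaces are those of \cite{DK21}. Set
\[
I^{1-\alpha}u(t,x)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}u(s,x)\,ds.
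\]
For $u,g_i,f\in L_p$, the relation $\partial_t^\alpha u=D_ig_i+f$ means that
\begin{equation}\label{weak}
(I^{1-\alpha}u,\varphi_t)=(g_i,D_i\varphi)-(f,\varphi)\quad\text{for all }\varphi\in C_0^\infty([0,T)\times\bR^d).
\end{equation}
For $u\in\cC$ we have $\partial_t^\alpha u=I^{1-\alpha}u_t$. The space $\bH_p^{-1}$ consists of the distributions $D_ig_i+f$ with $g_i,f\in L_p$, normed by the infimum of $\sum_i\|g_i\|_p+\|f\|_p$ over all representations. The space $\cH_p^{\alpha,1}$ consists of the $u\in V_p$ that satisfy \eqref{weak} for some $g_i,f\in L_p$. The space $\bH_p^{\alpha,2}$ consists of the $u\in V_p^2$ that satisfy it with $g_i=0$ and some $f\in L_p$. Their norms are
\[
\|u\|_{V_p}+\|\partial_t^\alpha u\|_{\bH_p^{-1}}\quad\text{and}\quad\|u\|_{V_p^2}+\|\partial_t^\alpha u\|_p,
\]
and $\cH_{p,0}^{\alpha,1}$ and $\bH_{p,0}^{\alpha,2}$ are the closures of $\cC$ in them. Equation \eqref{div} is understood in the sense of \eqref{weak}.

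The coefficients need not be symmetric. For some $\delta\in(0,1)$ they satisfy
\begin{equation}\label{ell}
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2\quad(\xi\in\bR^d),\qquad|a^{ij}|\le\delta^{-1}.
\end{equation}

\begin{assumption}\label{assum}
The $a^{ij}$ are measurable functions of $(t,x_1)$ satisfying \eqref{ell}, and $a^{11}=b(t)c(x_1)$ with measurable $b,c$ taking values in $[\delta,\delta^{-1}]$.
\end{assumption}

The two cases of \cite[Assumption 2.1]{DK21} are $c\equiv1$ and $b\equiv1$. In both theorems below, $\lambda\ge0$, $\alpha\in(0,1)$, $p\in(1,\infty)$, $T\in(0,\infty)$, and
\begin{equation}\label{Lam}
\Lambda=\lambda+\kappa,\qquad\kappa=T^{-\alpha}/\Gamma(1-\alpha).
\end{equation}

\begin{theorem}[Divergence case]\label{thm1}
Let Assumption \ref{assum} hold. For all $g_i,f\in L_p$, equation \eqref{div} has exactly one solution $u\in\cH_{p,0}^{\alpha,1}$. It satisfies
\begin{equation}\label{est1}
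\|Du\|_p+\sqrt\Lambda\,\|u\|_p\le N_0\big(\|g\|_p+\Lambda^{-1/2}\|f\|_p\big),\qquad N_0=N_0(d,\delta,p).
\end{equation}
\end{theorem}

\begin{theorem}[Non-divergence case]\label{thm2}
Let Assumption \ref{assum} hold. For all $f\in L_p$, equation \eqref{nondiv} has exactly one solution $u\in\bH_{p,0}^{\alpha,2}$. It satisfies
\begin{equation}\label{est2}
\|\partial_t^\alpha u\|_p+\|D^2u\|_p+\sqrt\Lambda\,\|Du\|_p+\Lambda\|u\|_p\le N_0\|f\|_p,\qquad N_0=N_0(d,\delta,p).
\end{equation}
\end{theorem}

\begin{remark}
These statements contain all the estimates in \cite[Theorems 2.2 and 2.5]{DK21}. Since $\Lambda\ge\lambda$, we may replace $\Lambda$ by $\lambda$ in \eqref{est2}, and also in \eqref{est1} if $\lambda>0$. Since $\Lambda^{-1}\le\Gamma(1-\alpha)T^\alpha$, \eqref{est1} gives, for all $\lambda\ge0$,
\[
\|Du\|_p+T^{-\alpha/2}\|u\|_p\le N(d,\delta,\alpha,p)\big(\|g\|_p+T^{\alpha/2}\|f\|_p\big).
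\]
For the same reason, \eqref{est2} gives $\|u\|_{\bH_p^{\alpha,2}}\le N(d,\delta,\alpha,p,T)\|f\|_p$.
\end{remark}

Besides elementary functional analysis and difference quotients, we use two standard facts about $w\in W_2^1(\bR^d)$: the chain rule for $\beta(w)$ with $\beta$ continuous and piecewise linear, and the fact that $Dw=0$ a.e.\ on $\{w=0\}$. See \cite[Lemma 7.7 and Theorem 7.8]{GT}.

\section{Auxiliary results for equations with a bounded memory term}\label{sec3}

In this section and the next, $\Lambda>0$ is arbitrary and $\nu$ is a finite nonnegative Borel measure on $\bR$. The constants $N$ never depend on $\Lambda$, $\nu$, or $T$. Define
\begin{equation}\label{B}
Bu(t,x)=\int_\bR\big(u(t,x)-u(t-r,x)\big)\,\nu(dr),\qquad(t,x)\in\bR^d_T.
\end{equation}
This operator is bounded on every $L_p$. It commutes with spatial derivatives and with multiplication by functions of $x$. We call
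\[
Lu=\rho\,(B+\Lambda)u-D_i(a^{ij}D_ju)
\]
\emph{$\delta$-admissible} if the $a^{ij}=a^{ij}(t,x_1)$ satisfy \eqref{ell} and $\rho=\rho(x_1)$ is measurable with values in $[\delta,\delta^{-1}]$. No further condition on $a^{11}$ is imposed in this section. The form
\[
\cE(u,\varphi)=(\rho(B+\Lambda)u,\varphi)+(a^{ij}D_ju,D_i\varphi)
\]
is bounded on $V_p\times V_{p'}$.

We treat multiplication by $\sqrt\Lambda$ as one more derivative. Put
\[
D_0u=\sqrt\Lambda\,u,\qquad\bD u=(D_0u,D_1u,\ldots,D_du),\qquad\bD^*G=\sqrt\Lambda\,G_0-D_iG_i
\]
for $G=(G_0,\ldots,G_d)$, and let $e_0,\ldots,e_d$ be the standard basis of $\bR^{d+1}$. Since $C_0^\infty(\bR^d_T)$ is dense in $V_{p'}$, for $u\in V_p$ and $G\in L_p$ the distributional equation $Lu=\bD^*G$ is equivalent to
\[
\cE(u,\varphi)=(G,\bD\varphi)\quad\text{for all }\varphi\in V_{p'}.
\]
Note also that
\begin{equation}\label{local}
\bD w=0\quad\text{a.e.\ on }\{w=0\},\qquad w\in V_2.
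\end{equation}

\begin{lemma}\label{L2}
Let $L$ be $\delta$-admissible.
\begin{enumerate}
\item[(i)] For $u\in V_2$ we have $\cE(u,u)\ge\delta\|\bD u\|_2^2$ and $\cE(u,\beta(u))\ge0$, whenever $\beta$ is Lipschitz, piecewise linear, and nondecreasing with $\beta(0)=0$.
\item[(ii)] For $G\in L_2$ there is a unique $u\in V_2$ with $Lu=\bD^*G$. The linear map $\cR G:=\bD u$ satisfies $\|\cR G\|_2\le\delta^{-1}\|G\|_2$. In particular, $L^{-1}f\in V_2$ is defined for $f\in L_2$.
\item[(iii)] If $f\in L_2$, $w=L^{-1}f$, and $k\in\{0,2,\ldots,d\}$, then $D_kw\in V_2$ and $\cR(fe_k)=\pm\bD D_kw$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi(z)=\int_0^z\beta$ is convex and nonnegative, and $\Phi(0)=0$. Hence, for every $r$ and almost every $x$,
\[
\int_0^T\big(u(t)-u(t-r)\big)\beta(u(t))\,dt\ge\int_0^T\Phi(u(t))\,dt-\int_0^T\Phi(u(t-r))\,dt\ge0.
\]
Integrating against $\rho(x_1)\,dx\,\nu(dr)$ gives $(\rho Bu,\beta(u))\ge0$. Together with the chain rule and \eqref{ell}, this proves (i). Assertion (ii) is the Lax--Milgram lemma.

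Assertion (iii) is immediate for $k=0$. For $k\ge2$, the coefficients do not depend on $x_k$, so the difference quotient $w_h$ of $w$ in $x_k$ satisfies $Lw_h=D_k\bar f_h$. Here $\bar f_h$ is an average of translates of $f$, so $\|\bar f_h\|_2\le\|f\|_2$. By (ii), $\|\bD w_h\|_2\le\delta^{-1}\|f\|_2$. Thus $D_kw\in V_2$ and $LD_kw=D_kf=-\bD^*(fe_k)$.
\end{proof}

Next is the decomposition; compare \cite{BS} and \cite[Theorem 2.1]{BHV}.

\begin{lemma}\label{decomp}
Let $L$ be $\delta$-admissible, $f\in L_2$, and $s>0$. There exist $v\in V_2$ and $\mu\in L_2$ such that
\[
f=Lv+\mu,\qquad|\mu|\le s,\qquad|\mu|=s\ \text{ a.e.\ on }\{v\ne0\},\qquad\|\mu\|_2^2\le(f,\mu).
\]
\end{lemma}

\begin{proof}
Let $\beta_n(z)=\max\{-s,\min\{nz,s\}\}$. The function $nz-\beta_n(z)$ is $n$-Lipschitz. By Lemma \ref{L2}(i) and the Lax--Milgram lemma, $(L+n)^{-1}$ maps $L_2$ into $V_2$ and has norm at most $(n+\delta\Lambda)^{-1}$ on $L_2$. Therefore
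\[
v\mapsto(L+n)^{-1}\big(f+nv-\beta_n(v)\big)
\]
is a contraction of $L_2$. Its fixed point $v_n\in V_2$ satisfies
\[
Lv_n+\mu_n=f,\qquad\mu_n:=\beta_n(v_n).
\]
Testing with $\mu_n\in V_2$ and using Lemma \ref{L2}(i), we get $\|\mu_n\|_2^2\le(f,\mu_n)$. In particular, $\|\mu_n\|_2\le\|f\|_2$.

Put $z_n=v_n-\mu_n/n$. Where $z_n\ne0$ we have $\mu_n=s\sgn z_n$. Thus $z_n\mu_n=s|z_n|\ge z_n\mu_m$ for all $m,n$, and so $(\mu_n-\mu_m)(z_n-z_m)\ge0$. It follows that
\begin{align*}
\delta\|\bD(v_n-v_m)\|_2^2&\le-(\mu_n-\mu_m,v_n-v_m)\\
&\le-\Big(\mu_n-\mu_m,\frac{\mu_n}n-\frac{\mu_m}m\Big)\le2\Big(\frac1n+\frac1m\Big)\|f\|_2^2.
\end{align*}
Hence $v_n\to v$ in $V_2$. Along a subsequence, $v_n\to v$ a.e.\ and $\mu_n\to\mu$ weakly in $L_2$. The equation and the inequalities $|\mu_n|\le s$ and $\|\mu_n\|_2^2\le(f,\mu_n)$ pass to the limit. On $\{v\ne0\}$ we have $\mu_n\to s\sgn v$ a.e.\ and boundedly, so $\mu=s\sgn v$ there.
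\end{proof}

The following lemma is the principle of \cite{OSS} in the form we need. It is important that its constant does not involve the ellipticity of $L$.

\begin{lemma}\label{crit}
Let $L$ be $\delta$-admissible for some $\delta$. Let $S$ be a linear map from $L_2$ to $L_2(\bR^d_T;\bR^m)$ such that, for every $f\in L_2$,
\[
\|Sf\|_2\le K\|f\|_2\qquad\text{and}\qquad Sf=0\ \text{ a.e.\ on }\{L^{-1}f=0\}.
\]
Then $\|Sf\|_p\le N(p,K)\|f\|_p$ for $p\in(1,2]$ and $f\in L_2\cap L_p$.
\end{lemma}

\begin{proof}
Let $p<2$. For $s>0$, take $v$ and $\mu$ from Lemma \ref{decomp}. Since $v=L^{-1}(f-\mu)$, we have $Sf=S\mu$ a.e.\ on $\{v=0\}$. By Chebyshev's inequality,
\[
s^2\,|\{|Sf|>s\}|\le s^2\,|\{v\ne0\}|+\|S\mu\|_2^2\le(1+K^2)\|\mu\|_2^2.
\]
Moreover,
\[
\|\mu\|_2^2\le\int_{\bR^d_T}(2f\mu-\mu^2)\,dx\,dt\le\int_{\bR^d_T}\min\{f^2,2s|f|\}\,dx\,dt.
\]
Combine these inequalities, multiply by $ps^{p-3}$, and integrate over $s>0$, splitting the integral at $s=|f|/2$. The result is
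\[
\|Sf\|_p^p\le\frac{2^{2-p}\,p\,(1+K^2)}{(p-1)(2-p)}\,\|f\|_p^p.\qedhere
\]
\end{proof}

\begin{corollary}\label{tang}
Let $L$ be $\delta$-admissible, $k\in\{0,2,\ldots,d\}$, and $p\in(1,2]$. Then $\|\cR(fe_k)\|_p\le N(\delta,p)\|f\|_p$ for $f\in L_2\cap L_p$.
\end{corollary}

\begin{proof}
Let $w=L^{-1}f$. By Lemma \ref{L2}, $Sf:=\cR(fe_k)=\pm\bD D_kw$ satisfies $\|Sf\|_2\le\delta^{-1}\|f\|_2$. By \eqref{local}, applied first to $w$ and then to $D_kw$, we have $Sf=0$ a.e.\ on $\{w=0\}$. Now apply Lemma \ref{crit}.
\end{proof}

\section{Solvability of equations with a bounded memory term}\label{sec4}

It remains to handle data of the form $D_1h$. We do this first for a diagonal operator, and it is here that the product form of $a^{11}$ is used.

\begin{lemma}\label{model}
Let $L$ be $\delta$-admissible, let Assumption \ref{assum} hold, and let $M\ge1$. There is a linear map $h\mapsto v$ from $L_2$ to $V_2$ such that
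\[
L_Mv:=\rho(B+\Lambda)v-D_1(a^{11}D_1v)-M^2\rho\,\Delta'v=-D_1h
\]
and, for $p\in(1,2]$ and $h\in L_2\cap L_p$,
\[
\|\bD v\|_p+M\|D'v\|_p\le N(\delta,p)\|h\|_p.
\]
\end{lemma}

\begin{proof}
Since $c$ does not depend on $x_2,\ldots,x_d$, the operator
\[
\hat Lw=c^{-1}(B+\Lambda)w-D_1(b\rho^{-1}D_1w)-M^2c^{-1}\Delta'w
\]
is admissible, with a constant depending on $\delta$ and $M$. For $f\in L_2$, set
\[
w=\hat L^{-1}f,\qquad v=\rho^{-1}D_1w,\qquad Sf=(D_0v,D_1v,MD'v).
\]
By Lemma \ref{L2}(iii), $D'v$ and $\Delta'w$ belong to $L_2$. As $B$ is bounded, the equation $\hat Lw=f$ shows that $D_1(bv)\in L_2$. Since $b=b(t)$, we conclude that $v\in V_2$ and
\[
(B+\Lambda)w-a^{11}D_1v-M^2\Delta'w=cf.
\]
Applying $D_1$ and using $D_1w=\rho v$, we find $L_Mv=D_1(cf)$. Testing this equation with $v$ and using $(\rho Bv,v)\ge0$ gives
\[
\delta\|Sf\|_2^2\le\|cf\|_2\|D_1v\|_2,\qquad\text{so}\qquad\|Sf\|_2\le\delta^{-2}\|f\|_2.
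\]
By \eqref{local}, applied first to $w$ and then to $v$, we have $Sf=0$ a.e.\ on $\{w=0\}$. Lemma \ref{crit}, for the operator $\hat L$ and $K=\delta^{-2}$, yields $\|Sf\|_p\le N(\delta,p)\|f\|_p$. Finally, take $f=-h/c$.
\end{proof}

\begin{proposition}[Divergence case]\label{prop1}
Let $L$ be $\delta$-admissible, let Assumption \ref{assum} hold, and let $p\in(1,\infty)$. For every $G\in L_p$ there is a unique $u\in V_p$ with $Lu=\bD^*G$, and
\[
\|\bD u\|_p\le N(d,\delta,p)\|G\|_p.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{R}
\|\cR G\|_p\le N(d,\delta,p)\|G\|_p,\qquad G\in L_2\cap L_p.
\end{equation}

{\bf Case 1}: $p\le2$. By Corollary \ref{tang}, we may assume that $G=ge_1$. For $h\in L_2\cap L_p$, let $v$ be given by Lemma \ref{model}, and put
\[
Eh=\sum_{j=2}^da^{1j}D_jv,\qquad F_i=\sum_{j=1}^da^{ij}D_jv-M^2\rho D_iv\quad(i\ge2).
\]
Comparing $L$ with $L_M$, we see that $Lv=-D_1(h+Eh)-\sum_{i\ge2}D_iF_i$. Equivalently,
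\begin{equation}\label{par}
\cR\big((h+Eh)e_1\big)=\bD v-\sum_{i=2}^d\cR(F_ie_i).
\end{equation}
By Lemma \ref{model}, for both $q=2$ and $q=p$,
\[
\|Eh\|_q\le N_1M^{-1}\|h\|_q,\qquad\|\bD v\|_q+\|F_i\|_q\le N_1M\|h\|_q,
\]
where $N_1=N_1(d,\delta,p)\ge1$. Fix $M=2N_1$. Then $h=\sum_{n\ge0}(-E)^ng$ converges in $L_2\cap L_p$, with $h+Eh=g$ and $\|h\|_p\le2\|g\|_p$. For this $h$, \eqref{par} and Corollary \ref{tang} give \eqref{R}.

{\bf Case 2}: $p>2$. The adjoint $L^*$ is obtained by transposing $(a^{ij})$ and reflecting $\nu$ about the origin, so it satisfies the same hypotheses as $L$. If $u,v\in V_2$ solve $Lu=\bD^*G$ and $L^*v=\bD^*H$ with $G,H\in L_2$, then
\[
(\bD u,H)=\cE(u,v)=(G,\bD v).
\]
By Case 1 for $L^*$, the right-hand side is at most $N\|G\|_p\|H\|_{p'}$ when $H\in L_2\cap L_{p'}$. This proves \eqref{R}.

Since $L_2\cap L_p$ is dense in $L_p$, \eqref{R} gives a solution with the stated bound for every $G\in L_p$. For uniqueness, let $u\in V_p$ satisfy $Lu=0$. Given $\phi\in L_{p'}$, we can now find $v\in V_{p'}$ with $L^*v=\phi$. Then $(u,\phi)=\cE(u,v)=0$, so $u=0$.
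\end{proof}

\begin{proposition}[Non-divergence case]\label{prop2}
Let Assumption \ref{assum} hold, and let $p\in(1,\infty)$. For every $f\in L_p$ there is a unique $u\in V_p^2$ with
\begin{equation}\label{ndB}
(B+\Lambda)u-a^{ij}D_{ij}u=f,
\end{equation}
and
\[
\|Bu\|_p+\|D^2u\|_p+\sqrt\Lambda\,\|Du\|_p+\Lambda\|u\|_p\le N(d,\delta,p)\|f\|_p.
\]
\end{proposition}

\begin{proof}
Let $\tilde L=c^{-1}(B+\Lambda)-D_i(\tilde a^{ij}D_j\,\cdot\,)$, where
\[
\tilde a^{11}=b,\qquad\tilde a^{1j}=0,\qquad\tilde a^{i1}=\frac{a^{i1}+a^{1i}}c,\qquad\tilde a^{ij}=\frac{a^{ij}}c\qquad(i,j\ge2).
\]
The matrices $(\tilde a^{ij})$ and $(a^{ij}/c)$ have the same quadratic form, so Proposition \ref{prop1} applies to $\tilde L$ with $\delta^2/2$ in place of $\delta$. For $u\in V_p^2$, equation \eqref{ndB} is equivalent to $\tilde Lu=f/c$. This gives uniqueness.

Let $u\in V_p$ be the solution of $\tilde Lu=f/c$. Repeating the proof of Lemma \ref{L2}(iii), with Proposition \ref{prop1} in place of Lemma \ref{L2}(ii), we obtain $D_ku\in V_p$ and
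\begin{equation}\label{tan2}
\|\bD D_ku\|_p\le N\|f\|_p,\qquad k\in\{0,2,\ldots,d\}.
\end{equation}
The equation then shows that $D_1(bD_1u)\in L_p$. Thus $u\in V_p^2$, and \eqref{ndB} holds. Rewrite it as
\[
(B+\Lambda)u-a^{11}D_1^2u-\Delta'u=h:=f-\Delta'u+\sum_{(i,j)\ne(1,1)}a^{ij}D_{ij}u.
\]
By \eqref{tan2}, $\|h\|_p\le N\|f\|_p$. The function $v=D_1u\in V_p$ satisfies
\[
(B+\Lambda)v-D_1(a^{11}D_1v)-\Delta'v=D_1h,
\]
so Proposition \ref{prop1} gives $\|D_1^2u\|_p\le N\|f\|_p$. The bound for $Bu$ follows from \eqref{ndB}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

Now $\Lambda$ and $\kappa$ are given by \eqref{Lam}. For $\varepsilon\in(0,T)$, let $B_\varepsilon$ be the operator \eqref{B} with
\[
\nu(dr)=\frac\alpha{\Gamma(1-\alpha)}\,r^{-1-\alpha}\,1_{(\varepsilon,T)}(r)\,dr,
\]
and put $A_\varepsilon=B_\varepsilon+\kappa$. Thus $A_\varepsilon+\lambda=B_\varepsilon+\Lambda$. The following routine lemma lets us pass to the limit $\varepsilon\to0$.

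\begin{lemma}\label{limit}
Let $p\in(1,\infty)$.
\begin{enumerate}
\item[(i)] If $u\in\cC$, then $A_\varepsilon u\to\partial_t^\alpha u$ in $L_p$.
\item[(ii)] If $u_\varepsilon\to u$ weakly in $L_p$ along a sequence $\varepsilon\to0$, then along that sequence $(A_\varepsilon u_\varepsilon,\varphi)\to-(I^{1-\alpha}u,\varphi_t)$ for all $\varphi\in C_0^\infty([0,T)\times\bR^d)$.
\item[(iii)] $\cH_{p,0}^{\alpha,1}=\cH_p^{\alpha,1}$ and $\bH_{p,0}^{\alpha,2}=\bH_p^{\alpha,2}$ on $\bR^d_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t\in(0,T)$. We have $u(t-r)=0$ for $r\ge T$, and $u(t)-u(t-r)=\int_0^ru_t(t-s)\,ds$ for all $r>0$ because $u(0)=0$. By the choice of $\kappa$ and Fubini's theorem,
\begin{align*}
A_\varepsilon u(t)&=\frac\alpha{\Gamma(1-\alpha)}\int_\varepsilon^\infty\frac{u(t)-u(t-r)}{r^{1+\alpha}}\,dr\\
&=\frac1{\Gamma(1-\alpha)}\int_0^t\max\{s,\varepsilon\}^{-\alpha}\,u_t(t-s)\,ds.
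\end{align*}
Since $\max\{s,\varepsilon\}^{-\alpha}\to s^{-\alpha}$ in $L_1(0,T)$, Young's inequality proves (i).

(ii) Let $Ju(t,x)=u(T-t,x)$. The adjoints of $A_\varepsilon$ and $I^{1-\alpha}$ are $JA_\varepsilon J$ and $JI^{1-\alpha}J$. Since $J\varphi\in\cC$, assertion (i) gives
\[
A_\varepsilon^*\varphi\to JI^{1-\alpha}(J\varphi)_t=-(I^{1-\alpha})^*\varphi_t\quad\text{in }L_{p'}.
\]
Pairing this with $u_\varepsilon$ proves (ii).

(iii) Let $u\in\cH_p^{\alpha,1}$ satisfy \eqref{weak}. Take $\zeta\in C_0^\infty(\bR^d)$ equal to $1$ near the origin, and set $\zeta_n(x)=\zeta(x/n)$. Then
\[
\partial_t^\alpha(\zeta_nu)=D_i(\zeta_ng_i)+\zeta_nf-g_iD_i\zeta_n,
\]
so $\zeta_nu\to u$ in $\cH_p^{\alpha,1}$. We may therefore assume that $u$ vanishes for large $|x|$.

The test functions in \eqref{weak} need not vanish at $t=0$. Hence the zero extensions satisfy $\partial_tI^{1-\alpha}u=D_ig_i+f$ as distributions in $(-\infty,T)\times\bR^d$. Let $\eta_n$ be an approximate identity in $C_0^\infty(\bR^{d+1})$ with support in $\{t>0\}$. Convolution with $\eta_n$ involves only earlier times and commutes with $I^{1-\alpha}$. Thus
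\[
\eta_n*u\in\cC,\qquad\partial_t^\alpha(\eta_n*u)=D_i(\eta_n*g_i)+\eta_n*f\quad\text{in }\bR^d_T,
\]
and $\eta_n*u\to u$ in $\cH_p^{\alpha,1}$. The same argument with $g_i=0$ applies to $\bH_p^{\alpha,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Set
\[
\cL u=\partial_t^\alpha u+\lambda u-D_i(a^{ij}D_ju),\qquad\cL_\varepsilon u=(B_\varepsilon+\Lambda)u-D_i(a^{ij}D_ju).
\]
Equation \eqref{div} reads $\cL u=\bD^*G$ with $G=(-\Lambda^{-1/2}f,g_1,\ldots,g_d)$. The quantity
\[
\|F\|_*=\inf\{\|H\|_p:\bD^*H=F\}
\]
is an equivalent norm on $\bH_p^{-1}$. For $u\in\cC$, Proposition \ref{prop1} gives $\|\bD u\|_p\le N\|\cL_\varepsilon u\|_*$ with $N=N(d,\delta,p)$. By Lemma \ref{limit}(i),
\[
\|\bD u\|_p\le N\|\cL u\|_*.
\]
Both sides are continuous on $\cH_p^{\alpha,1}$, so this inequality holds on $\cH_{p,0}^{\alpha,1}$. This proves \eqref{est1} and uniqueness.

For existence, let $u_\varepsilon\in V_p$ solve $\cL_\varepsilon u_\varepsilon=\bD^*G$. By Proposition \ref{prop1}, these functions are bounded in $V_p$, so a subsequence converges weakly to some $u\in V_p$. Test the equation with $\varphi\in C_0^\infty([0,T)\times\bR^d)\subset V_{p'}$ and use Lemma \ref{limit}(ii). This gives
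\[
-(I^{1-\alpha}u,\varphi_t)+\lambda(u,\varphi)+(a^{ij}D_ju,D_i\varphi)=(g_i,D_i\varphi)-(f,\varphi).
\]
Thus $u$ belongs to $\cH_p^{\alpha,1}$ and solves \eqref{div}. By Lemma \ref{limit}(iii), $u\in\cH_{p,0}^{\alpha,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $u\in\cC$, apply Proposition \ref{prop2} with $B=B_\varepsilon$, and note that $\|A_\varepsilon u\|_p\le\|B_\varepsilon u\|_p+\Lambda\|u\|_p$. Letting $\varepsilon\to0$ and using Lemma \ref{limit}(i), we obtain \eqref{est2} with $f$ defined by \eqref{nondiv}. By density the estimate holds on $\bH_{p,0}^{\alpha,2}$, and uniqueness follows.

Given $f\in L_p$, let $u_\varepsilon\in V_p^2$ solve $(B_\varepsilon+\Lambda)u_\varepsilon-a^{ij}D_{ij}u_\varepsilon=-f$. By Proposition \ref{prop2}, a subsequence converges weakly in $V_p^2$ to some $u$. Lemma \ref{limit}(ii) shows that
\[
\partial_t^\alpha u=a^{ij}D_{ij}u-\lambda u-f\in L_p
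\]
in the sense of \eqref{weak}. Hence $u$ solves \eqref{nondiv}, and $u\in\bH_{p,0}^{\alpha,2}$ by Lemma \ref{limit}(iii).
\end{proof}

\end{document}
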